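# Distributed function estimation over the whole Besov scale: sharp rates, the value of interaction, and the price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax risk of estimating a function in Gaussian white noise from $m$ machines that communicate $B$ bits. The result covers the spatially inhomogeneous Besov classes $p<2$, and both one-shot and arbitrary interactive protocols. When $p(\alpha+1)<2$, the centralized rate requires polynomially more bits than the known formula for $p\ge2$ predicts, and interaction saves exactly a factor $\log m$.

When $p(\alpha+1)>2$, we also find the price of adaptation at a fixed budget. One-shot protocols lose a factor $\log(e+m^3/B)$ of their budget if $p\ge2$. They lose a factor $\log m$ if $p<2$ and $m$ is at least a power of $B$. With two rounds nothing is lost.

## 1. Introduction

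### Model

Index resolution levels by $d\in\{1,2,4,\dots\}$. Machine $i\le m$ observes
$$X_{idk}=\theta_{dk}+Z_{idk},\qquad k\le d,$$
with independent standard normal noise. This is the white noise model in a wavelet basis, rescaled to unit noise. The parameter set is
$$\Theta=\Big\{\theta:\big\|(d^{s}\|\theta_d\|_p)_d\big\|_{\ell_q}\le M\Big\},\qquad s=\alpha+\tfrac12-\tfrac1p>0,$$
where $\alpha>0$, $0<p,q\le\infty$ and $M\ge1$.

In an *interactive* protocol, machines write bits on a public blackboard. The past bits determine who writes next and when to stop. In an *independent* (one-shot) protocol, each participating machine sends one word of a prefix code without seeing the other messages. Private coins and public coins $U$ are allowed.

The cost is the expected total number of bits. Let $\mathcal R_{\rm int}$ and $\mathcal R_{\rm ind}$ be the minimax values of $E\|\hat\theta-\theta\|_2^2$ over protocols of cost at most $B\ge1$ on $\Theta$.

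Constants never depend on $M,m,B$. Put
$$d_0=M^{\frac2{2\alpha+1}},\quad x=\frac B{d_0},\quad D=(M^2B)^{\frac1{2\alpha+2}},\quad D_*=(M^2m)^{\frac1{2\alpha+1}},$$
$$\rho(B)=M^2B^{-2\alpha}+\frac{D^2}B+\frac{D_*}m .$$
The last term is the centralized minimax rate.

### Previous results

Cai and Wei [1], sharpening [2,3], proved that $\mathcal R_{\rm ind}\asymp\rho(B)$ for $p\ge2$. They also showed that attaining the centralized rate adaptively costs $m^3$ extra bits; see also [4]. They left open the case $p<2$ and adaptation under a fixed budget.

Later papers [5,6] treat other sampling models over Sobolev-type classes. Kal et al. [7] attain the centralized rate adaptively for $p=2$ in two rounds, with communication optimal up to a logarithm.

For density estimation with one sample per machine, an elbow at $p(\alpha+1)=2$ is known under privacy [8] and communication [9] constraints. Those rates differ from ours and have logarithmic gaps. For exactly sparse means, Braverman et al. [10] prove blackboard lower bounds, and Acharya et al. [11] prove a logarithmic gain from interaction for Bernoulli products. Logarithmic prices of adaptation are known for distributed testing [12] and private estimation [13].

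### New results

Let
$$\gamma=2-p(\alpha+1),\qquad L=\log(e(m\wedge B)),\qquad \Lambda=\log(e+x).$$

**Theorem 1.** Set $(\beta,\ell)=(B,L)$ for interactive protocols and $(\beta,\ell)=(B/\Lambda,\Lambda)$ for independent protocols. Let $K=\log(e+\beta/(\ell D))$. In both cases the minimax risk is of order $\rho(B)+\psi$, where
$$\psi=\begin{cases}0,&\gamma<0,\\[2pt] M^p\beta^{-ps}K^{2-p/2-p/q},&\gamma=0,\ q\ge p,\\[2pt] \min\big\{(M^2\beta^{-2s})^{1/(2s+1)},\ M^p\beta^{-ps}\ell^{-\gamma}\big\},&\gamma>0.\end{cases}$$

The only case not covered is $\gamma=0$, $q<p$. There the risk lies between $\rho(B)$ and the rate for $q=p$, which differ by at most a logarithmic factor.

**Corollary 2.** Let $L_m=\log(em)$. The number of bits necessary and sufficient for the centralized rate has the following order.

| | interactive | independent |
|---|---|---|
| $\gamma<0$ | $mD_*$ | the same |
| $\gamma=0,\ q\ge p$ | $mD_*\,L_m^{1+(1-p/q)/(ps)}$ | $L_m$ times more |
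| $\gamma>0$ | $mD_*\min(D_*,m/L_m)^{\gamma/(ps)}$ | $L_m$ times more |

For example, the bump algebra $B^1_{1,1}$ needs $mD_*\log m$ bits with interaction and $mD_*\log^2m$ bits without it.

*Proof.* The term $D^2/B$ forces $B\gtrsim mD_*$. For $mD_*\lesssim B\le d_0m^C$, each of $L,\Lambda,K$ has order $L_m$. Now solve $\psi\asymp D_*/m$ for $\beta$. ∎

A protocol has *fixed budget* $B$ if its cost is at most $B$ for every $\theta\in\ell_2$. Call $M$ *admissible* if $1\le d_0\le B^{1-\varepsilon}$, where $\varepsilon>0$ is fixed and constants may depend on it.

**Theorem 3.** Let $m\le B$, and consider Besov balls with $\gamma<0$ and admissible radius.

(a) A single independent protocol with fixed budget $B$, depending only on $m$ and $B$, has risk $\lesssim\kappa^{\alpha/(\alpha+1)}\rho(B)$ on every such ball, where
$$\kappa=\log(e+m^3/B)\ \text{ if }p\ge2,\qquad \kappa=\log(em)\ \text{ if }p<2.$$

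(b) A single two-round protocol with fixed budget $B$ has risk $\lesssim\rho(B)$ on every such ball.

(c) Fix $\alpha,p,q$. Take $j=0$ if $p\ge2$, and any fixed integer $j\ge1$ if $p<2$. Let $\varepsilon\le1/(4j+6)$. For every independent protocol with fixed budget $B$, some admissible $M$ has maximum risk
$$\gtrsim\big[\log(e+m^{2j+3}/B)\big]^{\alpha/(\alpha+1)}\rho(B).$$

Thus (a) is sharp for $p\ge2$. It is sharp for $p<2$ whenever $m$ is at least a fixed power of $B$. In particular, the threshold $m^3$ does not extend to $p<2$.

The hardest signals for $\gamma>0$ are spikes far below the noise level of one machine. We locate them with extreme order statistics across machines. For the one-shot lower bounds we hide them among larger *decoy* coefficients, which are statistically harmless but consume communication.

## 2. Upper bounds in Theorem 1

### Preliminaries

In all upper bounds we may assume $p\le2$, since a ball with $p>2$ lies in the ball with $p=2$. It suffices to construct protocols of cost $O(B)$: then divide $B$ by a constant, and use the zero estimator if $B$ is below that constant.

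Write $R_d=Md^{-s}$, so that $\|\theta_d\|_p\le R_d$. Direct computation gives $\gamma=1-p/2-ps$ and
$$R_d^p=d_0(d_0/d)^{ps},\qquad D=d_0x^{\frac1{2\alpha+2}},\qquad D^2/B=d_0x^{-\frac\alpha{\alpha+1}}.\tag{1}$$
For $\delta^2=wd/B$,
$$R_d^p\delta^{2-p}=w^{1-p/2}\,\frac{D^2}B\Big(\frac dD\Big)^{\gamma},\qquad d\Big(\frac\delta{R_d}\Big)^p=w^{p/2}\Big(\frac dD\Big)^{p(\alpha+1)}.\tag{2}$$
Also, $\gamma<0$ if and only if $ps>\alpha/(\alpha+1)$.

A *rounded observation* is an observation randomly rounded to an adjacent integer without bias. Its error is centered and subgaussian. Elias coding sends it with $O(\log(e+|\theta_{dk}|))$ expected bits. By Jensen's inequality,
$$\sum_k\log(e+|\theta_{dk}|)\lesssim d\mu_d,\qquad \mu_d:=\log(e+d_0/d).\tag{3}$$

Given summable weights $\omega_k\le1/2$, the Shannon code for independent Bernoulli$(\omega_k)$ variables sends a finite index set $S$ with
$$O\Big(1+\sum_k\omega_k+\sum_{k\in S}\log(1/\omega_k)\Big)\ \text{bits}.\tag{4}$$

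**Lemma 4 (averaging).** Fix a level $d$ and $\delta>0$. Put $N=(R_d/\delta)^p$ and $\lambda=\log(e+d/N)$. Using the first $\lceil m/2\rceil$ machines, one can estimate $\theta_d$ with risk
$$\lesssim\sum_k(\theta_{dk}^2\wedge\delta^2)+d\delta^2e^{-2\lambda}+z_d\ \lesssim\ (d\wedge N)\delta^2+z_d,$$
where $\sum_dz_d\lesssim D_*/m$.

An independent protocol does this with $O(1+\lambda\delta^{-2})$ rounded observations per coordinate. An interactive protocol uses no more, and uses only $O(1+\delta^{-2})$ in expectation on each *small* coordinate, meaning $|\theta_{dk}|\le\delta/2$.

*Proof.* Let $n=\lceil C_1\lambda/\delta^2\rceil$ with $C_1$ large, and suppose first that $n\le\lceil m/2\rceil$. For one coordinate $\theta$, let $\bar Y_i$ be the mean of the first $i$ rounded observations. Set $n_1=n$ in the independent case and $n_1=\lceil\delta^{-2}\rceil$ in the interactive case.

Stop and output $0$ at the first $i\in[n_1,n]$ with $|\bar Y_i|\le\delta$. If there is none, output $\bar Y_n$. This is successive elimination, as in [11].

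The error is at most $\delta+\max_{n_1\le i\le n}|\bar Y_i-\theta|$. Its second moment is $O(\delta^2)$ by Doob's inequality for reverse martingales. A small coordinate survives step $i$ with probability at most $2e^{-ci\delta^2}$. This gives its expected sample size, and bounds its risk by $\theta^2+C\delta^2e^{-2\lambda}$.

If $n$ is too large, raise $\delta$ until $C_1\lambda/\delta^2=\lceil m/2\rceil$. The sample bounds remain valid, and now $\delta^2\lesssim\log(e+d/D_*)/m$. Let $z_d=(d\wedge N)\delta^2$ at this threshold. These numbers decay geometrically on both sides of $D_*$ and sum to $O(D_*/m)$. ∎

By (3), the independent version costs $O((1+\lambda\delta^{-2})d\mu_d)$ bits. In the interactive version, each small coordinate costs $O((1+\delta^{-2})\log(e+\delta))$. The remaining coordinates together cost $O(N(1+\lambda\delta^{-2})\log(e+\delta))$. If $\delta\lesssim1$ and $N\le d$, the interactive total is $O(d/\delta^2)$, because $N\lambda\lesssim d$.

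Let $\bar\Phi$ be the normal tail function.

**Lemma 5 (extreme quantiles).** Let $t\ge4$, let $r\ge1$ be an integer, and let $n=\lceil r/\bar\Phi(t)\rceil$. Write the $r$-th largest of $n$ independent standard normals as $t+\xi$. Then
$$P(t|\xi|>v)\le2e^{-rv/12}\qquad(v\ge6).$$

*Proof.* We use $\bar\Phi(a+h)\le e^{-ah}\bar\Phi(a)$ for $a,h\ge0$. A union bound gives $P(t\xi>6)\le(2e^{-5})^r\le e^{-2r}$. The expected number of observations above $t-6/t$ is at least $e^3r$, so Chernoff's bound gives $P(t\xi<-6)\le e^{-2r}$.

The order statistic has a log-concave density, so both its tail functions are log-concave. Between $-6$ and $6$ their logarithms change by at least $r$. Extrapolating linearly proves the claim. ∎

### Reductions

For $x\ge1$, every term of the claimed rate other than $D_*/m$ is $O(d_0x^{-c})$. By discarding budget we may therefore assume $x\le m^C$. Then $\Lambda\lesssim L$.

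Suppose $x$ is bounded. Machine 1 can compute an estimator with risk $O(d_0)$, by Lemma 4 with $m=1$. The set $\Theta$ has a $CMB^{-\alpha}$-net of size $2^{\lfloor B\rfloor}$ [14, Ch. 3]. Sending the nearest net point gives risk $O(M^2B^{-2\alpha}+d_0)=O(\rho(B))$.

We may thus assume that $x$, and hence $m$, is large.

### Low levels

For $d\le D$, use the independent version of Lemma 4 with $\delta^2=D/B$. Here $\lambda\lesssim1$. The cost is $O((B/D)\sum_{d\le D}d\mu_d)=O(B)$ and the risk is $O(\rho(B))$.

### High levels

Let $b=\max(D,\beta/\ell)$. In the independent case $b=B/\Lambda^2$. We show that all levels $d>b$ can be estimated at cost $O(B)$ with risk
$$\lesssim R_b^p(b/\beta)^{1-p/2}+\rho(B)\lesssim M^p\beta^{-ps}\ell^{-\gamma}+\rho(B).\tag{5}$$
Reporting only extreme observations was used for support recovery in [15].

For small $\eta$ and large $C_2$, set
$$t^2=\eta\beta/b,\quad u_d=C_2\log(ed/b),\quad \delta_d=u_d/t,$$
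$$N_d=(R_d/\delta_d)^p,\qquad \omega_d=e^{-u_d/2}\bar\Phi(t)\ge\bar\Phi(t+\delta_d/2).$$
Take $r=\lceil\Lambda\rceil$ in the independent case and $r=1$ in the interactive case. Use the last $n=\lceil r/\bar\Phi(t)\rceil$ machines. For small $\eta$ we have $n\le\sqrt{m\wedge B}$, and also $n\le\sqrt x$ in the independent case. Indices are coded by (4) with weights $\omega_d$.

**Independent protocol.** Each machine reports $\lfloor tX_{idk}\rfloor$ whenever $X_{idk}>t+\delta_d$. If a coordinate receives at least $r$ reports, estimate its positive part by
$$\frac{r\text{-th largest report}}{t}-t.$$
Otherwise estimate its positive part by zero. Treat negative parts symmetrically.

The $r$-th largest observation of a coordinate $\theta$ is $t+\theta+\xi$. The error is therefore always $O(\delta_d+|\xi|)$. If $\theta\le\delta_d/2$, a nonzero estimate requires $\xi>\delta_d/2$. Lemma 5 bounds the coordinate risk by $C(\theta^2\wedge\delta_d^2+e^{-cru_d})$. The first terms sum to (5). The second terms sum to $O(Bx^{-2})=O(D^2/B)$.

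Small coordinates are reported with probability at most $2\omega_d$, at $O(t^2+u_d)$ expected bits per report. The other coordinates cost each machine $O((t^2+u_d)N_d)$ in total. Since $N_d\le t^2R_d^p$, the cost is
$$\lesssim n+\sum_{d>b}(t^2+u_d)\big(rde^{-u_d/2}+nt^2R_d^p\big)\lesssim b\Lambda^2+\sqrt x\,\Lambda^2d_0\lesssim B.$$

**Interactive protocol.** In turn, each machine announces the coordinates with $|X_{idk}|>t+\delta_d$ that have not yet been announced. Apply Lemma 4 with threshold $\delta_d$ to the announced coordinates; this uses different machines. Estimate the other coordinates by zero.

An unannounced coordinate satisfies $|\theta|\le\delta_d+|\xi|$. Omitting it adds $O(\theta^2\wedge\delta_d^2)$ to the risk, which proves the risk bound (5).

A small coordinate is announced with probability at most $4e^{-u_d/2}$. Since $b\ge D$, (2) gives $N_d\le b(b/d)^{ps}$. Hence $N_d\log(e+d/N_d)\lesssim u_d\,b(b/d)^{ps}$. The two stages cost
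$$\lesssim n+\sum_{d>b}t^2u_d^2\big(de^{-u_d/2}+b(b/d)^{ps}\big)\lesssim n+t^2b\lesssim B.$$

### Middle levels

We apply Lemma 4 with the thresholds below. In each case $N\le d$, by (2).

*Case $\gamma<0$.* An independent protocol suffices. For $D<d\le b$, take $\delta^2=(d/B)\log^3(ed/D)$. Then $\lambda\lesssim\log(ed/D)$, so the costs sum to $O(B)$. By (2) the risks sum to $O(\rho(B))$. The extra term in (5) is at most $d_0x^{-ps}\Lambda^C\lesssim D^2/B$.

For $\gamma\ge0$, take $\delta^2=w_dd/\beta$, with weights $w_d\geq 1$ such that $\sum1/w_d\lesssim1$ and $\delta\lesssim1$. Then $\lambda\lesssim\Lambda$. For either class of protocols, level $d$ costs $O(B/w_d)$, so the total is $O(B)$.

*Case $\gamma=0$.* Take $w_d=K$ on the $O(K)$ levels in $(D,b]$. By (2), $N/d\le(D/d)^2$. Apart from $z_d$, the risk at level $d$ is
$$\lesssim M^p\beta^{-ps}K^{1-p/2}\big[(\|\theta_d\|_p/R_d)^p+(D/d)^2\big].$$
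Hölder's inequality bounds the sum of the brackets by $CK^{1-p/q}$. Adding (5) proves the claim.

*Case $\gamma>0$.* Let
$$d_c=\min\{\beta/\ell,\ (M^2\beta)^{1/(2s+1)}\},\quad\text{so that}\quad \psi=R_{d_c}^p(d_c/\beta)^{1-p/2}.\tag{6}$$
Take $w_d=\log^2(ed_c/d)$ for $D<d\le d_c$. Apart from the $z_d$, the risks sum to $O(\psi)$, by (2). If $d_c=\beta/\ell$, use (5) on the remaining levels. Otherwise estimate them by zero, with loss $O(R_{d_c}^2)=O(\psi)$. ∎

## 3. Lower bounds in Theorem 1

Fix $\theta$ and the public coins. Let $\Pi$ be the transcript and $P_\theta$ its law. The probability of a transcript given the data factorizes over machines, so the machines' data remain independent given $\Pi$.

For a coordinate unit vector $\mathbf e$, put
$$I_{\mathbf e}(\theta)=\sum_iI_\theta(X_{i\mathbf e};\Pi).$$
Let $A(\theta)$ be the expected number of machines that speak. The observations are independent, so $\sum_{\mathbf e}I_{\mathbf e}(\theta)\le H(\Pi)$. Thus for $\theta\in\Theta$,
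$$E_U\sum_{\mathbf e}I_{\mathbf e}(\theta)\le B,\qquad E_UA(\theta)\le m\wedge B.\tag{7}$$

We use the Gaussian transport inequality: for $Z\sim N(0,1)$ and any law $\nu$,
$$|E_\nu f-Ef(Z)|\le{\rm Lip}(f)\sqrt{2\,{\rm KL}(\nu\|N(0,1))}.\tag{8}$$

### The term $\rho(B)$

Let $a=Md^{-\alpha-1/2}$. The cube $[-a,a]^d$ at level $d$ lies in $\Theta$.

First put the uniform prior on its vertices, with $d$ a large multiple of $B$. The transcript carries at most $B$ bits, so Fano's inequality gives risk $\gtrsim M^2B^{-2\alpha}$.

Next we use Fisher information, following [16]. The score of $\Pi$ at level $d$ is $\sum_iE[Z_{id}\mid\Pi]$. Its summands are orthogonal, by conditional independence. By (7) and (8), the Fisher information has trace at most $\min(2B,md)$. The van Trees inequality with a squared-cosine prior on the cube gives risk at least
$$\frac{d^2}{\min(2B,md)+\pi^2d/a^2}.$$
Taking $d\asymp D$ and $d\asymp D_*$ gives the other two terms of $\rho(B)$.

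### Two information inequalities

Part (a) below is a Kullback–Leibler analogue of the distributed data processing inequality of [10]. Part (b) says that an independent protocol can exploit Gaussian tails only by paying for large coefficients. We write $H^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$.

**Lemma 6.** Let $0<\delta\le1/4$.

(a) For every protocol,
$${\rm KL}(P_\theta\|P_{\theta+\delta\mathbf e})\le C\delta^2I_{\mathbf e}(\theta)+CA(\theta)e^{-c/\delta^2}.$$

(b) For an independent protocol there is a law $Q$ such that
$$1+\chi^2(Q\|P_\theta)\le \exp\big(C\delta^2I_{\mathbf e}(\theta)\big),$$
$$H^2(Q,P_{\theta+\delta\mathbf e})\le Ce^{-c/\delta^2}\sum_{h=0}^\infty e^{-ch^2}\min\{I_{\mathbf e}(\theta+h\mathbf e),A(\theta)\}.$$

*Proof.* Let $g(z)=e^{\delta z-\delta^2/2}$, $g_0=g\wedge e$ and $g_1=g-g_0$. Then $g_0$ is $e\delta$-Lipschitz, and
$$w:=Eg_1(Z)\le\bar\Phi(1/\delta-\delta)\le e^{-c/\delta^2}.$$
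Let $Z_i$ be machine $i$'s noise in coordinate $\mathbf e$. Let $\Delta_i$ be the divergence of its posterior given $\Pi$ from $N(0,1)$. Thus $\sum_iE\Delta_i=I_{\mathbf e}(\theta)$.

(a) The likelihood ratio is $\prod_iW_i$, where $W_i=E[g(Z_i)\mid\Pi]$ has mean one. The divergence therefore equals $\sum_iE\varphi(W_i)$, with $\varphi(v)=v-1-\log v$.

Jensen's inequality and (8) give $-\log W_i\le\delta\sqrt{2\Delta_i}+\delta^2/2$. If $W_i<1/2$, this forces $\delta\sqrt{2\Delta_i}\ge1/2$, and so $\varphi(W_i)\le-\log W_i\lesssim\delta^2\Delta_i$.

For $v\ge1/2$ we have $\varphi(v)\lesssim\min\{(v-1)^2,|v-1|\}$. Applying (8) to $g_0$, we obtain in all cases
$$\varphi(W_i)\lesssim\delta^2\Delta_i+\big|E[g_1(Z_i)\mid\Pi]-w\big|.$$
The last term vanishes unless machine $i$ speaks. That event is determined by $\Pi$ and is independent of $X_i$. Hence the last term has mean at most $2wP(i\text{ speaks})$. Sum over $i$.

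(b) Let $a_i(\cdot|z)$ be the law of message $\Pi_i$ given $X_{i\mathbf e}=\theta_{\mathbf e}+z$. Let $P_i$ and $P_i'$ be its laws under $\theta$ and $\theta+\delta\mathbf e$. Let $Q_i$ be its law when $z$ has density $g_0\phi/(1-w)$, where $\phi$ is the normal density. Put $Q=\bigotimes_i Q_i$.

By (8), $\chi^2(Q_i\|P_i)\lesssim\delta^2E\Delta_i$. Multiplying the factors $1+\chi^2(Q_i\|P_i)$ proves the first bound.

Put $f(z)=\sqrt{a_i(\cdot|z)}\in\ell_2$. Since $P_i'=(1-w)Q_i+\int a_i(\cdot|z)g_1(z)\phi(z)\,dz$, convexity of $H^2$ gives
$$H^2(P_i',Q_i)\lesssim\int_{1/\delta}^\infty\phi(z-\delta)\,E\|f(z)-f(Z')\|^2dz\lesssim\sum_{k\ge\lfloor1/\delta\rfloor}e^{-k^2/4}E\|f(Z+k)-f(Z')\|^2.$$
Here $Z,Z'$ are independent standard normals, and we used $\phi(z-\delta)\lesssim e^{-k^2/4}\phi(z-k)$ on $[k,k+1]$.

Let $\bar f_h=Ef(Z+h)$ and $V_h=E\|f(Z+h)-\bar f_h\|^2$. Since $\chi^2(N(1,1)\|N(0,1))=e-1$, Cauchy–Schwarz gives $\|\bar f_{h+1}-\bar f_h\|^2\le(e-1)V_h$. Consequently
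$$E\|f(Z+k)-f(Z')\|^2=V_k+V_0+\|\bar f_k-\bar f_0\|^2\lesssim k\sum_{h\le k}V_h.$$

The mean minimizes squared distance and $H^2\le{\rm KL}$, so $V_h\le I_{\theta+h\mathbf e}(X_{i\mathbf e};\Pi_i)$. Also $V_h\le1$, and $V_h=0$ for a silent machine. Exchange the sums over $h$ and $k$, and use subadditivity of $H^2$ over products. ∎

### The term $\psi$

Let $\gamma\ge0$. If $x$ is bounded, then $\psi\lesssim d_0x^{-ps}\lesssim\rho(B)$. So assume $x$ is large.

**Step 1: choice of levels.** We choose a set $\mathcal D\subset[D,B]$ of $J\lesssim\Lambda$ levels, and define
$$\bar R_d=J^{-1/q}R_d,\qquad\bar\delta_d^2=Jd/\beta,\qquad N_d=(\bar R_d/\bar\delta_d)^p.$$
We require
$$\bar\delta_d^2\le1/\ell,\qquad J\le N_d\le d,\qquad JN_d\bar\delta_d^2\asymp\psi.\tag{9}$$
In the independent case we also require $\log(d/N_d)\asymp\Lambda$. By (2),
$$d/N_d=J^{p/q}(JB/\beta)^{p/2}(d/D)^{p(\alpha+1)}.\tag{10}$$

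For $\gamma>0$, take the single level in $(d_c/2,d_c]$. In the interactive case we may assume $d_c\ge2D$, since otherwise $\psi\lesssim D^2/B$. In the independent case $d_c/D\ge x^c$, because $2s+1<2\alpha+2$. The requirements now follow from (6) and (10).

For $\gamma=0$, let $y=\beta/(\ell D)$. In the independent case $\log y\asymp\Lambda$. In the interactive case we may assume $y$ is large, since otherwise $\psi\lesssim D^2/B$. Take all levels in $[Dy^\eta,Dy^{2\eta}]$, so that $J\asymp K$. By (10), $N_d\gtrsim Dy^{-2\eta}K^{-C}$. Since $D\ge y^{1/(2\alpha+2)}$, all requirements hold for small $\eta$.

**Step 2: the prior.** Put $\delta_d=c_0\bar\delta_d$ with $c_0$ small, and $\omega_d=N_d/(100d)$. Independently, each coordinate at a level $d\in\mathcal D$ equals:

- the spike $\delta_d$, with probability $\omega_d$;
- the decoy $h\in\{1,2,\dots\}$, with probability $\omega_d\delta_d^42^{-h}$;
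- zero otherwise.

All other levels vanish.

The variable $\|\theta_d\|_p^p$ has mean $O(c_0^p\bar R_d^p)$ and variance $O(c_0^{2p}\bar R_d^{2p}/N_d)$. By Chebyshev's inequality and $N_d\ge J$, the event
$$\mathcal G=\{\|\theta_d\|_p^p\le\bar R_d^p/2\text{ for all }d\in\mathcal D\}$$
has probability at least $0.99$. On $\mathcal G$ we have $\theta\in\Theta$. This remains true after changing one zero coordinate at level $d$ to $\delta_d$, or to any $h\le h_d:=2^{-1/p}\bar R_d$.

**Step 3: most coordinates receive little information.** Choose $d$ uniformly in $\mathcal D$, and then $\mathbf e$ uniformly in that level. The event $\mathcal E=\mathcal G\cap\{\theta_{\mathbf e}=0\}$ has probability at least $0.97$.

When $\theta_{\mathbf e}=0$, the prior mass of $\theta+h\mathbf e$ is at least $\omega_d\delta_d^42^{-h}$ times that of $\theta$. So (7) gives
$$E\Big[1_{\mathcal E}\,d\Big(I_{\mathbf e}(\theta)+\omega_d\delta_d^4\sum_{1\le h\le h_d}2^{-h}I_{\mathbf e}(\theta+h\mathbf e)\Big)\Big]\le\frac BJ.$$
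By Markov's inequality, with probability at least $1/2$ over $(\theta,U,\mathbf e)$, the event $\mathcal E$ holds, $A(\theta)\le10(m\wedge B)$, and
$$I_{\mathbf e}(\theta)+\omega_d\delta_d^4\sum_{1\le h\le h_d}2^{-h}I_{\mathbf e}(\theta+h\mathbf e)\le\frac{10B}{Jd}.\tag{11}$$

**Step 4: spikes at these coordinates cannot be found.** We claim that for each such triple, every event $T$ satisfies
$$P_\theta(T)+\omega_dP_{\theta+\delta_d\mathbf e}(T^c)\ge\omega_d/2.\tag{12}$$

In the interactive case, Lemma 6(a) bounds the divergence by $Cc_0^2+C(m\wedge B)e^{-cL/c_0^2}$. Pinsker's inequality gives (12) for small $c_0$.

In the independent case, $\log(1/\omega_d)\asymp\Lambda$, so Lemma 6(b) gives
$$1+\chi^2(Q\|P_\theta)\le e^{Cc_0^2\Lambda}\le\omega_d^{-1/2}.$$
In the Hellinger bound, use (11) for $h\le h_d$ and $A(\theta)\le10B$ for $h>h_d$. By (1), $B\lesssim h_d^px^C$, so $Be^{-ch_d^2}\lesssim x^C$. Also $B/d\le x$ and $1/\omega_d\le x^C$. Therefore
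$$H^2(Q,P_{\theta+\delta_d\mathbf e})\lesssim x^C\delta_d^{-4}e^{-c/\delta_d^2}.$$
Since $\delta_d^{-2}\ge\Lambda/c_0^2$, the total variation distance is at most $1/8$ for small $c_0$. If $P_\theta(T)\le\omega_d$, Cauchy–Schwarz gives $Q(T)\le\omega_d^{1/4}<1/3$. Then $P_{\theta+\delta_d\mathbf e}(T)<1/2$, which proves (12).

Finally, apply (12) with $T=\{\hat\theta_{\mathbf e}>\delta_d/2\}$. Integrate the risk against the prior restricted to $\Theta$, pairing $\theta$ with $\theta+\delta_d\mathbf e$ in each coordinate. The result is
$$\gtrsim J\min_{d\in\mathcal D}d\,\omega_d\delta_d^2\asymp\psi.$$
This completes the proof of Theorem 1. ∎

## 4. Adaptive protocols: Theorem 3(a) and (b)

Cost $O(B)$, with an absolute constant, again suffices: divide both $B$ and the number of machines by that constant. We may assume $B$ is large, since otherwise $M$ and the risk are bounded. Call an event *negligible* if its probability is $O(B^{-a})$ for every $a$.

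Using private Gaussian noise, each machine splits its data into three independent $N(\theta,3I)$ copies $X^{(1)},X^{(2)},X^{(3)}$.

### Transmission

For each level $d\le B$, machine $i$ has an allowance $B_{id}$ computed from the first copies. The law of the allowances will not depend on $i$, and $\sum_dB_{id}\lesssim B$. Let
$$T_{id}=\sum_k\log(e+|X^{(2)}_{idk}|).$$
Machine $i$ sends level $d$ of its rounded third copy if $iT_{id}\le B_{id}$.

This transmission has expected length $O(\bar T_d)$, where $\bar T_d=\sum_k\log(e+|\theta_{dk}|)$. We have $\bar T_d\le T_{id}+\|X^{(2)}_{id}-\theta_d\|_1$ and $T_{id}\ge d$, so $E[\bar T_d/T_{id}]\lesssim1$. For every $\theta$, level $d$ therefore costs
$$\lesssim\bar T_d\sum_iP(iT_{1d}\le B_{1d})\le E[B_{1d}]\,E[\bar T_d/T_{1d}]\lesssim EB_{1d}.$$
Level labels and end markers add $O(B)$ bits, because $m\le B$.

Machine 1 sends two further messages.

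- It sends all levels $d\le B$ of its rounded third copy if $\sum_{d\le B}T_{1d}\le10B$. The same calculation bounds the cost by $O(B)$.
- For $d>B$, it lists the rounded observations with $|X_{1dk}|>\log d$, provided the list fits in $B$ bits. These are the estimates at those levels, with all other entries zero.

On an admissible ball, $\sum_{d\le B}\bar T_d\le4B+Cd_0$. So the first message is sent outside a negligible event.

Outside another negligible event, machine 1's noise is at most $\frac12\log d$ at every level $d>B$. The list then has length $O(\sum_{d>B}R_d^p\log d)=o(B)$. The loss at these levels is
$$\lesssim\sum_{d>B}R_d^p\log^2d\lesssim d_0x^{-ps}\log^2B\lesssim D^2/B,$$
because $x\ge B^\varepsilon$.

Levels with no data are estimated by zero. The loss has second moment polynomial in $B$, so negligible events can be ignored.

### Estimation

Suppose level $d\le B$ receives $n\ge1$ samples, with mean $\bar Y=\theta_d+\xi$. The selection of machines is independent of these samples. Following [17], estimate $\theta_d$ by minimizing
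$$\|\bar Y-v\|^2+C_1\pi(\|v\|_0)/n,\qquad\pi(k)=k\log(ed/k).$$

Comparing the minimizer with any $v$, and using subadditivity of $\pi$, gives
$$\|\hat\theta_d-\theta_d\|^2\lesssim\|v-\theta_d\|^2+\pi(\|v\|_0)/n+\max_S\big(4\|\xi_S\|^2-C_1\pi(|S|)/n\big).$$
We have $Ee^{cn\|\xi_S\|^2}\le2^{|S|}$. For a large absolute constant $C_1$, a union bound shows that the maximum has mean $O(1/(nd^2))$.

Now take $v$ to be a thresholded version of $\theta_d$, and use $\pi(k)\le\lambda k+de^{-\lambda}$. The risk is $O(F_d(n))$, where
$$F_d(n)=\min_{\lambda\in\{1,\dots,\lambda_B\}}\Big\{\sum_k\Big(\theta_{dk}^2\wedge\frac\lambda n\Big)+\frac{de^{-\lambda}+d^{-2}}n\Big\},\qquad\lambda_B=\lceil3\log B\rceil.$$
For all positive reals $n,n'$, we have $F_d(n')\le F_d(n)\max(1,n/n')$.

Taking $\lambda=1\vee\lceil3\log(d/D)\rceil$ and using (2) gives
$$F_d(B/d)\lesssim(D^2/B)\min(d/D,D/d)^c.\tag{13}$$
This also holds for any smaller budget, with its corresponding $D$. The same choice with $D_*$ gives $\sum_d\mu_dF_d(m)\lesssim D_*/m$.

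Suppose every allowance at level $d$ is at least $B_d$. By (3) and Markov's inequality, the machines $i\le m\wedge cB_d/(d\mu_d)$ transmit independently, each with probability at least $1/2$. Machine 1 supplies one sample in any case. Since $E(1+{\rm Bin}(n,a))^{-1}\le1/((n+1)a)$, the risk at level $d$ is
$$\lesssim\mu_d\,F_d(m\wedge B_d/d).\tag{14}$$

### Proof of (a)

We give an allocation for each value of $\kappa$. Adding the two allocations gives one protocol with both guarantees. Write $b=B/\kappa$.

**The factor $\log(em)$.** Take $B_d=\min(md,b)$. These allowances sum to $O(b\log(em\kappa))=O(B)$. By (13) and (14), the risk is $O(\rho(b))$. Since $d_0\le b$, this is $O(\kappa^{\alpha/(\alpha+1)}\rho(B))$.

**The factor $\log(e+m^3/B)$ for $p\ge2$.** Use $B_d=\min(md,b)$ only for $d\le d_1=C_3B^{2/3}$. These allowances sum to $O(b\log(e+md_1/b))=O(B)$, and these levels have risk $O(\rho(b))$.

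Let $\hat d_i$ be the largest $d\in(d_1,B]$ such that
$$\|X^{(1)}_{id}\|^2-3d\ge2d^2/B,$$
or zero if there is none. Give allowance $Bd/\hat d_i$ to each level $d_1<d\le\hat d_i$.

The statistic has mean $\|\theta_d\|^2\le M^2d^{-2\alpha}$ and variance $18d+12\|\theta_d\|^2$. For a large absolute constant $C_3$, Chebyshev's inequality gives
$$P(\hat d_i>D)\le C\sum_{d>d_1}B^2/d^3\le1/4.$$

If $d>d_1$ and $\|\theta_d\|^2\ge4d^2/B$, then $d\le D$, and similarly $P(\hat d_i<d)\le1/4$. Each machine then has allowance at least $Bd/D$, independently and with probability at least $1/2$. The argument for (14) bounds the risk at this level by $C\mu_d(F_d(m)+dD/B)$.

Every other level above $d_1$ has risk
$$\lesssim F_d(1)\lesssim\min(d^2/B,M^2d^{-2\alpha})+d^{-2}.$$
Both kinds of terms sum to $O(\rho(B))$. ∎

### Proof of (b)

The first round estimates $f_d:=F_d(B/d)$ on the levels
$$\max(6B/m,\log^8B)\le d\le B/\lambda_B.$$

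For each such $d$ and each $\lambda\le\lambda_B$, put $\tau^2=\lambda d/B$ and choose an odd $n\in[\tau^{-2},3\tau^{-2}]$. Using public coins, sample $\lceil\sqrt d\rceil$ coordinates without replacement. For each sampled coordinate, two disjoint groups of $n$ machines send the signs of their first copies. The total cost is $O(\sum_{d,\lambda}B/(\lambda\sqrt d))=O(B)$.

Let $V_k$ be the product of the two majority votes. A majority of $n$ independent signs with mean $a$ has absolute mean of order $1\wedge\sqrt n|a|$. Hence $\tau^2EV_k\asymp\theta_{dk}^2\wedge\tau^2$.

In the definition of $f_d$, replace the sum over $k$ by $d\tau^2$ times the sample average of the $V_k$. Call the result $\tilde f_d$. Apply Hoeffding's inequality to both the sampling and the votes, with deviation $d^{-1/8}$. Outside a negligible event, every $\tilde f_d$ is within
$$\Delta_d=\lambda_Bd^{15/8}/B$$
of a number of order $f_d$.

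Call a level *active* if $\tilde f_d>2\Delta_d$. Active levels have $\tilde f_d\asymp f_d$, and the other tested levels have $f_d\lesssim\Delta_d$.

In the second round, add three allocations:

- $\min(md,B/\log(em))$ for every $d\le B$;
- $md$ for $d<6B/m$;
- $B\tilde f_d^{1/2}\big/\sum_{d'\text{ active}}\tilde f_{d'}^{1/2}$ for active levels.

The terms $\mu_dF_d(m)$ in (14) sum to $O(D_*/m)$, and they cover the levels $d<6B/m$. By (13), the active levels contribute at most a further
$$C\Big(\sum_d\mu_d\sqrt{f_d}\Big)\Big(\sum_d\sqrt{f_d}\Big)\lesssim D^2/B.$$

Every remaining level satisfies $f_d\lesssim B^{-c}D^2/B$. For $d<\log^8B$ and $d>B/\lambda_B$, this follows from (13), since $B^c\le D\le B^{1-c}$. For a tested inactive level, use $f_d\lesssim\Delta_d$ if $d\le D^{31/30}$, and (13) otherwise. Under the first allocation, these levels contribute $O(B^{-c}\log^3B\cdot D^2/B)$ in total. ∎

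## 5. The price of adaptation: Theorem 3(c)

We construct many priors that are hard at different levels but look alike to each machine.

Let $n=m\wedge\sqrt B$ and $y=n^{2j+3}/B$. Then $\log(e+y)\asymp\log(e+m^{2j+3}/B)$. If $y$ is bounded, Theorem 1 gives the claim, so assume $y$ is large.

Fix small constants $0<\eta\ll\eta'$. Let $\mathcal D$ be the set of the $J\asymp\log y$ levels in $[B/n,\,y^\eta B/n]$. For small $c_0$, put
$$\delta_d^2=c_0Jd/B,\qquad a_d=y^{\eta'}\delta_d,\qquad M_d=d^{\alpha+1}\sqrt{J/B}.$$
Since $d\ge\sqrt B$, we have $M_d\ge1$. Also
$$M_d^{2/(2\alpha+1)}\le d\le B/\sqrt n\le B^{1-1/(4j+6)},$$
so $M_d$ is admissible.

**Step 1: matching moments.** Let $L_h$, $|h|\le j$, be the Lagrange polynomials for the nodes $-j,\dots,j$. For $z=y^{-\eta'}$ and $h\ne0$, put
$$w_h=\tfrac14\big(L_h(z)+L_h(-z)\big)=O(z^2).$$
Let $w_h^+$ and $w_h^-$ be its positive and negative parts. Define two laws:

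- $\nu_d^1$ has mass $1/4$ at each of $\pm\delta_d$, mass $w_h^-$ at each $ha_d$, and its remaining mass at zero;
- $\nu_d^0$ has mass $w_h^+$ at each $ha_d$, and its remaining mass at zero.

By interpolation and symmetry, their first $2j+1$ moments agree.

The product prior $\pi_d$ uses $\nu^1$ on the levels of $\mathcal D$ up to $d$, and $\nu^0$ on the higher levels of $\mathcal D$. The prior $\pi_*$ uses $\nu^1$ throughout $\mathcal D$. All other levels vanish.

Under $\pi_d$, the entries $\pm\delta_{d'}$ have Besov quasi-norm $O(\sqrt{c_0}M_d)$. The decoys $ha_{d'}$ occur only if $p<2$. At each level $d'$, their contribution to $(d')^{ps}\|\theta_{d'}\|_p^p$ has mean
$$\lesssim z^{2-p}M_{d'}^p\le y^{-\eta'(2-p)+\eta p(\alpha+1)}M_d^p\le y^{-c}M_d^p.$$
By Markov's inequality and a union bound, $\pi_d$ gives probability at least $0.99$ to the ball of radius $M_d$.

**Step 2: one machine cannot distinguish the priors.** Let $f^0,f^1$ be the densities of $\nu^0_{d'}*N(0,1)$ and $\nu^1_{d'}*N(0,1)$. Taylor expansion of $e^{\theta u-\theta^2/2}$ in $\theta$ gives
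$$|\log(f^0/f^1)(u)|\lesssim a_{d'}^{2j+2}e^{C|u|},\qquad{\rm KL}(f^0\|f^1)\lesssim a_{d'}^{4j+4}.$$
For small $\eta,\eta'$, we have $v:=\sum_{d'\in\mathcal D}d'a_{d'}^{4j+4}\le y^{-1/2}$.

Let $X_{i,>d}$ be machine $i$'s data on the levels of $\mathcal D$ above $d$. Its log-likelihood ratio between $\pi_d$ and $\pi_*$ is a sum of independent terms. Under $\pi_d$ it has mean $O(v)$. By the Marcinkiewicz–Zygmund inequality, its twelfth central moment is $O(v^6)$. Therefore
$$P_{\pi_d}(\text{likelihood ratio}>2)\lesssim y^{-3}.\tag{15}$$

**Step 3: some level receives only $O(B/J)$ bits.** Let $\tau$ reveal all of $\theta$ except the signs of the entries $\pm\delta_{d'}$. Represent these by independent uniform signs $S$, with one sign for every coordinate, whether used or not.

Define
$$G_i(u)=I(S_{\le d};\Pi_i\mid\tau_{\le d},U,X_{i,>d}=u).$$
This function is the same under $\pi_d$ and $\pi_*$. The capacity bound for Gaussian channels gives $G_i\le d\delta_d^2$.

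Under $\pi_d$, the messages are independent given $(S_{\le d},\tau,U)$. Conditioning on data independent of $S_{\le d}$ can only increase the information about $S_{\le d}$. With (15), this gives
$$I_{\pi_d}(S_{\le d};\Pi\mid\tau,U)\le\sum_iE_{\pi_d}G_i\le2\sum_iE_{\pi_*}G_i+Cy^{-3}md\delta_d^2.\tag{16}$$
Since $m/n\le y$, we have $m\delta_d^2\le y^2$. The last term is thus $O(d/y)$.

We use the following inequality [1, Lemma 3 of the arXiv version]. If $S$ is a vector of independent uniform signs, $X=\mu+\delta S+Z$ with $Z$ standard normal, and $S\to X\to\Pi$ is a Markov chain with $\Pi$ discrete, then
$$I(S;\Pi)\le256\,\delta^2I(X;\Pi).$$

Apply the chain rule downward through the levels, and apply this inequality to the used signs at each level. We get
$$\sum_iE_{\pi_*}G_i\le\sum_i\sum_{d'\le d}I_{\pi_*}(S_{d'};\Pi_i\mid\tau,U,X_{i,>d'})\le256\sum_{d'\le d}\delta_{d'}^2\,b_{d'},$$
where
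$$b_{d'}=\sum_iI_{\pi_*}(X_{id'};\Pi_i\mid\tau,U,X_{i,>d'}).$$

The chain rule and the fixed budget give $\sum_{d'}b_{d'}\le B$. By averaging, some $d\in\mathcal D$ satisfies $\sum_{d'\le d}(d'/d)b_{d'}\le2B/J$. For this $d$, the information in (16) is at most $C(c_0+1/y)d$.

**Step 4: the risk.** On average $d/2$ signs are used at level $d$. For small $c_0$ and large $y$, Pinsker's inequality shows that any estimator gets at least $d/5$ of them wrong in expectation. Discarding the event that $\theta$ is outside the ball removes at most $0.01d$ errors. The maximum risk at radius $M_d$ is therefore
$$\gtrsim d\delta_d^2\asymp Jd^2/B.$$

At this radius, $D=dJ^{1/(2\alpha+2)}\ge B/m$ and $x\ge1$. Hence $\rho(B)\asymp D^2/B=J^{1/(\alpha+1)}d^2/B$. The risk is thus at least of order $J^{\alpha/(\alpha+1)}\rho(B)$. ∎

## References

1. T. T. Cai and H. Wei. Distributed nonparametric function estimation: optimal rate of convergence and cost of adaptation. *Ann. Statist.* 50 (2022), 698–725. arXiv:2107.00179.
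2. Y. Zhu and J. Lafferty. Distributed nonparametric regression under communication constraints. arXiv:1803.01302.
3. B. Szabó and H. van Zanten. Adaptive distributed methods under communication constraints. *Ann. Statist.* 48 (2020), 2347–2380.
4. B. Szabó and H. van Zanten. Distributed function estimation: adaptation using minimal communication. *Math. Stat. Learn.* 5 (2022), 159–199.
5. A. Zaman and B. Szabó. Distributed nonparametric estimation under communication constraints. arXiv:2204.10373.
6. D. Yuan, T. Guo and Z. Huang. Distributed nonparametric estimation: from sparse to dense samples per terminal. arXiv:2501.07879.
7. N. Kal, B. Szabó, R. Guhaniyogi, N. Pillai and D. Pati. Adaptive divide and conquer with two rounds of communication. arXiv:2508.17073.
8. C. Butucea, A. Dubois, M. Kroll and A. Saumard. Local differential privacy: elbow effect in optimal density estimation and adaptation over Besov ellipsoids. arXiv:1903.01927.
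9. J. Acharya, C. Canonne, A. V. Singh and H. Tyagi. Optimal rates for nonparametric density estimation under communication constraints. arXiv:2107.10078.
10. M. Braverman, A. Garg, T. Ma, H. Nguyen and D. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. arXiv:1506.07216.
11. J. Acharya, C. Canonne, Z. Sun and H. Tyagi. The role of interactivity in structured estimation. arXiv:2203.06870. See also arXiv:2010.06562.
12. B. Szabó, L. Vuursteen and H. van Zanten. Optimal high-dimensional and nonparametric distributed testing under communication constraints. arXiv:2202.00968.
13. T. T. Cai, A. Chakraborty and L. Vuursteen. The cost of adaptation under differential privacy: optimal adaptive federated density estimation. arXiv:2512.14337.
14. D. Edmunds and H. Triebel. *Function Spaces, Entropy Numbers, Differential Operators.* Cambridge University Press, 1996.
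15. C. Amiraz, R. Krauthgamer and B. Nadler. Distributed sparse normal means estimation with sublinear communication. arXiv:2102.03060.
16. L. Barnes, Y. Han and A. Özgür. Lower bounds for learning distributions under communication constraints via Fisher information. *J. Mach. Learn. Res.* 21 (2020).
17. L. Birgé and P. Massart. Gaussian model selection. *J. Eur. Math. Soc.* 3 (2001), 203–268.
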